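\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\IA}{\mathbb{A}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\p}{\varphi}
\newcommand{\pb}{\overline{\varphi}}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\sbe}{\subseteq}
\newcommand{\stm}{\setminus}
\newcommand{\ems}{\emptyset}
\newcommand{\we}{\wedge}
\newcommand{\inv}{^{-1}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\HLC}{\mathbf{HLC}}
\newcommand{\DLC}{\mathbf{DLC}}
\newcommand{\DK}{\mathbf{DK}}
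\newcommand{\KTop}{\mathbf{KTop}}
\newcommand{\Cmp}{\mathbf{Cmp}}
\newcommand{\kH}{\mathbf{kHaus}}

\title{\bf A De Vries-type Duality Theorem for $k$-Hausdorff Spaces and
Quasi-separated Condensed Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Dimov's duality for locally compact Hausdorff spaces is extended
to all $k$-Hausdorff spaces and to all quasi-separated condensed sets. The
dual objects remain complete Boolean algebras with a contact relation and an
ideal, and the dual morphisms remain functions. It is proved that no other
topological space or condensed set admits a description of this kind.
\end{abstract}

{\footnotesize {\em 2020 MSC:} primary 18A40, 54D50; secondary 06E15, 54D10,
54D45, 54E05.}

\section*{Introduction}

The Duality Theorem of de Vries \cite{dV} represents a compact Hausdorff
space $X$ by the Boolean algebra $RC(X)$ of its regular closed sets with the
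relation of contact, and a continuous map $f$ by the function
$G\mapsto\cl(f\inv(\Int G))$. Roeper \cite{R} showed that one more piece of
structure, the ideal of compact regular closed sets, suffices to recover any
locally compact Hausdorff space. The resulting triples are the {\em complete
local contact algebras}. Dimov \cite{D} found the appropriate morphisms and
obtained a category $\DLC$ dual to the category $\HLC$ of locally compact
Hausdorff spaces and continuous maps. Other descriptions of the morphisms
were given in \cite{DI,DIT}. Bezhanishvili, Morandi and Olberding
\cite{BMO1} extended de Vries duality to all completely regular spaces and
derived Dimov's theorem from their extension \cite{BMO2}; their dual objects
are maps from a de Vries algebra to a power set algebra. There are also
extensions to stably compact spaces with proper maps \cite{BH} and to compact
Hausdorff spaces with closed relations \cite{ABC}. Arbitrary spaces can be
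represented by their power sets with the interior operator \cite{MT,BR}, but
that duality does not extend the one of de Vries.

In this paper we ask how far one can go with the type of objects and
morphisms used in \cite{D}. We weaken Roeper's and Dimov's axioms and obtain
a category $\DK$ which contains $\DLC$ as a full subcategory. Apart from the
completeness of the algebras, all its axioms are first-order. The Main Theorem
\ref{main} identifies its dual. As a consequence, Dimov's duality extends to
{\em all $k$-Hausdorff spaces} and all continuous maps. This class contains
the Hausdorff spaces and the compactly generated weakly Hausdorff spaces, and
is larger than their union. If one axiom on morphisms is omitted, the same
algebras are dual to Waelbroeck's compactological spaces, that is, to the
{\em quasi-separated condensed sets} of Clausen and Scholze.

Both ranges are the largest possible. Theorem \ref{range} shows that the
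maps from compact Hausdorff spaces $K$ into a topological space (resp.,
condensed set) $Y$ can be represented by $RC(K)$-valued functions, compatibly
with the homeomorphisms of $K$, if and only if $Y$ is $k$-Hausdorff (resp.,
quasi-separated). The extension has a price: the algebra representing $X$ is
in general not $RC(X)$, and non-isomorphic triples may represent the same
space. Proposition \ref{norc} shows that $RC(X)$ has to be given up, already
for a Lindel\"of \v Cech-complete space, if the structure is to stay finitary
and canonical.

The idea of presenting a space by a Stone space with a closed equivalence
relation, without requiring the presentation to be irreducible, is used for
compact spaces in \cite{ABC} and is basic in condensed mathematics
\cite{Sch,CS}. The ideals $I_a$, $D_\p(a)$ and the $\delta$-ideals below are
adapted from \cite{D}, and the morphisms $\varepsilon_K$ of Definition
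\ref{sat} are de Vries extensions in the sense of \cite{BMO1}.

Our notation is as follows. The complement in a Boolean algebra is written
$a^*$, and $0=1$ is allowed. The clopen subset of the Stone space determined
by $a$ is $\widehat a=\{u\mid a\in u\}$. The power set of $X$ is $P(X)$, and
$\beta J$ is the Stone--\v Cech compactification of a set $J$ taken with the
discrete topology. Compactness does not include the Hausdorff axiom; regular
spaces are $T_1$. The family of compact members of $RC(X)$ is $CR(X)$, and
$F\rho_XG$ means $F\cap G\neq\ems$. We put
$\Psi^t(X)=(RC(X),\rho_X,CR(X))$.

\section{Preliminaries}

\begin{defi}
A {\em contact relation} on a Boolean algebra $B$ is a symmetric relation
$\rho$ such that $a\rho a$ for $a\neq0$, no element is in contact with $0$,
and $a\rho(b\vee c)$ iff $a\rho b$ or $a\rho c$. Its negation is written
$-\rho$, and $a\ll b$ means $a(-\rho)b^*$. Note that $a\ll b$ implies
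$a\le b$.

A {\em complete local contact algebra} (CLCA) is a triple $(B,\rho,\IB)$,
where $B$ is a complete Boolean algebra, $\rho$ is a contact relation and
$\IB$ is an ideal, such that:

\smallskip\noindent
(BC1) if $c\in\IB$ and $c\ll a$, then $c\ll b\ll a$ for some $b\in\IB$;\\
(BC2) if $a\rho b$, then $a\rho(b\we c)$ for some $c\in\IB$;\\
(BC3) if $a\neq0$, then $c\ll a$ for some non-zero $c\in\IB$.

\smallskip
The category $\DLC$ has the CLCAs as objects. Its morphisms
$(A,\rho,\IA)\to(B,\eta,\IB)$ are the functions $\p$ which preserve $0$ and
$\we$ and satisfy: $(\p(a^*))^*\ll\p(b)$ whenever $a\in\IA$ and $a\ll b$;
each $c\in\IB$ lies below some $\p(a)$ with $a\in\IA$; and
$\p(a)=\bigvee\{\p(b)\mid b\in\IA,\ b\ll a\}$. The composite of $\p_1$ and
$\p_2$ is $a\mapsto\bigvee\{\p_2(\p_1(b))\mid b\in\IA,\ b\ll a\}$.
\end{defi}

\begin{theorem}[Roeper \cite{R}, Dimov \cite{D}]\label{dimov}
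Up to isomorphism of triples, the CLCAs are the $\Psi^t(X)$ with $X$ locally
compact Hausdorff. The formulas $\Lambda^t(X)=\Psi^t(X)$ and
$\Lambda^t(f)(G)=\cl(f\inv(\Int G))$ define a dual equivalence
$\Lambda^t:\HLC\to\DLC$.
\end{theorem}

A {\em grill} in $B$ is a set whose complement is an ideal. By the prime
ideal theorem, {\em each element of a grill belongs to an ultrafilter
contained in that grill}. Given a contact relation $\rho$ and ultrafilters
$u,v$, put
$$\s_u=\{a\in B\mid a\rho b\mbox{ for all }b\in u\},\qquad
uRv\iff v\sbe\s_u .$$
The following is standard (cf.\ \cite{DuV}).

\begin{fact}\label{ult}
The relation $R$ is reflexive, symmetric and closed in the square of the
Stone space. Each $\s_u$ is a grill containing $u$. Further, $a\in\s_u$ iff
$uRv$ for some $v\ni a$, and $c\rho a$ iff $a\in\s_u$ for some $u\ni c$.
\end{fact}

\begin{proof}
If $a(-\rho)b$, then $\widehat a\times\widehat b$ misses $R$; hence $R$ is
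closed. If $a(-\rho)c$ and $a'(-\rho)c'$, then $(a\vee a')(-\rho)(c\we c')$;
hence $\s_u$ is a grill. Elements with non-zero meet are in contact, so
$u\sbe\s_u$. For the last sentence, choose ultrafilters in the grills $\s_u$
and $\{b\mid b\rho a\}$.
\end{proof}

\begin{defi}[\cite{W,Bu}; see \cite{BBW}]
A {\em compactology} on a set $X$ is a non-empty family $\K$ of subsets, each
carrying a compact Hausdorff topology, such that $\K$ covers $X$, is directed
by inclusion and contains the closed subspaces of its members, and $K$ is a
subspace of $L$ whenever $K,L\in\K$ and $K\sbe L$. A map is {\em
compactological} if it sends each member continuously into a member. This
defines the category $\Cmp$ of {\em compactological spaces}. A set is {\em
$\K$-open} ({\em $\K$-closed}) if its trace on each $K\in\K$ is open (closed)
in $K$.
\end{defi}

Members of $\K$, and in particular singletons, are $\K$-closed. Preimages of
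$\K$-open sets under compactological maps are $\K$-open.

A space is {\em weakly Hausdorff} if each continuous image of a compact
Hausdorff space in it is closed; such an image is then a Hausdorff subspace
\cite{Mc}. We abbreviate ``compactly generated and weakly Hausdorff'' to
CGWH. Of condensed sets \cite{Sch} we need only that they are contravariant
set-valued functors $T$ on compact Hausdorff spaces which turn finite sums
into products and continuous surjections into injections, and that $T$ is
{\em quasi-separated} if all fibre products $K\times_TK'$, with $K,K'$
compact Hausdorff, are represented by closed subspaces of $K\times K'$.

\begin{theorem}[\cite{CS,BBW}]\label{cond}
The $\K$-open sets of a compactological space form a CGWH topology. The
functor $Y\mapsto\Cmp(-,Y)$ is an equivalence between $\Cmp$ and the category
of quasi-separated condensed sets.
\end{theorem}

\begin{defi}[\cite{Re}]
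A space $Y$ is {\em $k$-Hausdorff} if, for any two continuous maps $f,g$ from
a compact Hausdorff space $K$ to $Y$, the set $\{x\in K\mid f(x)=g(x)\}$ is
closed. These spaces and their continuous maps form the category $\kH$.
\end{defi}

Every weakly Hausdorff space is $k$-Hausdorff \cite[11.2]{Re}. For instance,
the Alexandroff compactification of $\mathbb Q$ is CGWH but not Hausdorff,
and $\mathbb R$ with the cocountable topology is $k$-Hausdorff but neither
Hausdorff nor compactly generated.

\begin{defi}
The objects of the category $\KTop$ are the triples $(X,\tau,\K)$, where $\K$
is a compactology on $X$ and $\tau$ is a topology consisting of $\K$-open
sets. Its morphisms are the maps which are both continuous and
compactological. An object is {\em full} if every continuous map from a
compact Hausdorff space to $(X,\tau)$ is a continuous map into some member of
$\K$.
\end{defi}

\begin{lm}\label{full}
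Forgetting $\K$ is an isomorphism of the full subcategory of $\KTop$ formed
by the full objects onto $\kH$.
\end{lm}

\begin{proof}
Let $Y$ be $k$-Hausdorff and let $g:K\to Y$ be continuous, with $K$ compact
Hausdorff. The kernel of $g$ is closed in $K\times K$, so $g(K)$ is compact
Hausdorff in the quotient topology. If $g':K'\to Y$ is another such map and
$g'(K')\sbe g(K)$, then the sum of $g$ and $g'$ yields a compact Hausdorff
topology on $g(K)$ for which both $g$ and $g'$ are continuous. It must be the
quotient topology of $g$, and it induces the quotient topology of $g'$ on
$g'(K')$. Hence these images form a compactology $\K(Y)$. It makes $Y$ a full
object, and every continuous map between $k$-Hausdorff spaces is
compactological.

Conversely, let $(X,\tau,\K)$ be full. Two continuous maps from a compact
Hausdorff space to $(X,\tau)$ are continuous maps into a common member of
$\K$, so they agree on a closed set. Thus $(X,\tau)$ is $k$-Hausdorff, and
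clearly $\K=\K(X,\tau)$.
\end{proof}

General topological terminology follows \cite{E}.

\section{The Generalization of Dimov's Duality Theorem}

\begin{defi}\label{kca}
Let $B$ be a complete Boolean algebra with a contact relation $\rho$ and an
ideal $\IB$. Elements of $\IB$, and ultrafilters meeting $\IB$, are called
{\em bounded}. For $a\in B$ let $I_a$ be the ideal $\{c\in\IB\mid c\ll a\}$,
and call $a$ {\em open} if $a=\bigvee I_a$. An ideal $I\sbe\IB$ is a {\em
$\delta$-ideal} if for every $c\in I$ there is an open $a$ with
$c\in I_a\sbe I$. The triple $(B,\rho,\IB)$ is a {\em $k$-contact algebra}
(KCA) if:

\smallskip\noindent
(W1) $\bigvee\IB=1$;\\
(W2) if $c,d\in\IB$, $a\in B$ and $c(-\rho)a$, then $d=d_1\vee d_2$ for some
$d_1,d_2$ with $c(-\rho)d_1$ and $d_2(-\rho)a$;\\
(W3) if $a_1,a_2$ are open, then the join $I_{a_1}\vee I_{a_2}$ of ideals is
a $\delta$-ideal.
\end{defi}

Axiom (BC3) says that every element is open, while (W1) says it only of $1$.
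Axioms (W2) and (W3) replace (BC1), and (BC2) is dropped.

\begin{defi}\label{mor}
For a function $\p:(A,\rho,\IA)\to(B,\eta,\IB)$ between KCAs and $a\in A$,
put
$$\pb(a)=(\p(a^*))^*,\qquad
D_\p(a)=\{c\in\IB\mid c\le\pb(b)\mbox{ for some }b\in I_a\}.$$
Consider the conditions:

\smallskip\noindent
(M1) $\p(a\we a')=\p(a)\we\p(a')$ for all $a,a'\in A$;\\
(M2) for each $c\in\IB$ there is $a\in\IA$ with $c\le\pb(a)$;\\
(M3) if $a,a'\in\IA$, $c,c'\in\IB$, $c\le\pb(a)$, $c'\le\pb(a')$ and
$c\,\eta\,c'$, then $a\rho a'$;\\
(M4) $\p(a)=\bigvee D_\p(a)$ for all $a\in A$;\\
(M5) $D_\p(a)$ is a $\delta$-ideal for every open $a\in A$.

\smallskip
Both $\DK$ and $\DK_0$ have the KCAs as objects. The morphisms of $\DK$ are
the functions satisfying (M1)--(M5), and those of $\DK_0$ are the functions
satisfying (M1)--(M4). In both cases the composition is
$$(\p_2\diamond\p_1)(a)=\bigvee\{\pb_2(c)\mid c\in D_{\p_1}(a)\}.$$
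\end{defi}

All joins in these two definitions are joins of definable sets, and the
ideals in (W3) and (M5) are definable. Thus (W1)--(W3) and (M1)--(M5) are
first-order conditions.

\begin{defi}\label{space}
The {\em space of} a KCA $(B,\rho,\IB)$ is the set
$X=\{\s_u\mid u\mbox{ is a bounded ultrafilter}\}$ with the following
structure. For $a\in B$ put
$$\la(a)=\{\s\in X\mid a\in\s\},\qquad U(a)=X\stm\la(a^*).$$
The topology $\tau$ has the base $\{U(a)\mid a\mbox{ is open}\}$. For
$c\in\IB$, the set $\la(c)$ is given the quotient topology of the surjection
$p:\widehat c\to\la(c)$, $p(u)=\s_u$. The compactology $\K$ consists of the
closed subspaces of the spaces $\la(c)$, $c\in\IB$.
\end{defi}

\begin{defi}\label{sat}
For a compact Hausdorff space $K$, let $\Psi^p(K)$ be the algebra $P(K)$ with
the ideal of finite sets, two sets being in contact if their closures meet.
Let $\varepsilon_K:\Psi^t(K)\to\Psi^p(K)$ be the function $F\mapsto\Int F$. A
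KCA is {\em saturated} if, for every $K$, each $\DK$-morphism from it to
$\Psi^p(K)$ is of the form $\varepsilon_K\diamond\psi$ for a $\DK$-morphism
$\psi$.
\end{defi}

The correctness of Definitions \ref{mor}--\ref{sat} is established in
Section 3. Saturation is not stated as a first-order condition; for
internal forms of it see Proposition \ref{internal}.

\begin{theorem}[Main Theorem]\label{main}\leavevmode

\noindent{\rm(a)} $\DK$ and $\DK_0$ are categories, dually equivalent to
$\KTop$ and $\Cmp$ respectively. The dualities send a KCA to its space (with
$\tau$ forgotten in the second case), and a morphism
$\p:(A,\rho,\IA)\to(B,\eta,\IB)$ to the unique compactological map $f$ such
that $\p=\p_f$, where
$$\p_f(a)=\bigvee\{c\in\IB\mid f(\la(c))\sbe U(a)\}\qquad(a\in A).$$

\noindent{\rm(b)} The category $\kH$ is dually equivalent to the full
subcategory of $\DK$ formed by the saturated KCAs.

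\noindent{\rm(c)} Every CLCA is a saturated KCA, $\DLC$ is a full subcategory
of both $\DK$ and $\DK_0$, and the above dualities restrict to the duality of
Theorem \ref{dimov}.
\end{theorem}

Together with Theorem \ref{cond}, this gives:

\begin{cor}
The category of quasi-separated condensed sets is dually equivalent to
$\DK_0$.
\end{cor}

The functor $\Lambda^t$ itself works without change on a class larger than
$\HLC$. This class contains, for example, all finite-dimensional simplicial
complexes with the weak topology, since their maximal simplices are regular
closed.

\begin{pro}\label{rc}
Let $X$ be a regular space in which every compact set is contained in a
compact regular closed set. Then $\Psi^t(X)$ is a saturated KCA, and its
space is $X$ with the compactology of all compact subspaces. If $Y$ is
another such space, then $f\mapsto\bigl(G\mapsto\cl(f\inv(\Int G))\bigr)$ is
a bijection from the continuous maps $X\to Y$ onto the $\DK$-morphisms
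$\Psi^t(Y)\to\Psi^t(X)$.
\end{pro}

Call an ideal $I\sbe\IB$ {\em round} if for all $c\in I$ and $d\in\IB$ there
is $e\in I$ with $c(-\rho)(d\we e^*)$. Consider the following conditions on a
KCA:

\smallskip\noindent
(G) every round ideal is a $\delta$-ideal;\\
(H) if $c,d\in\IB$ and $c(-\rho)d$, then $c\ll a$ and $d\ll b$ for some open
$a,b$ with $a\we b=0$;\\
(S) if $I$ is a $\delta$-ideal and the $\delta$-ideals containing $I$ form a
compact regular frame, then $I_{d^*}\sbe I$ for some $d\in\IB$.

\begin{pro}\label{internal}
A KCA satisfying {\rm(G)} or {\rm(H)} is saturated iff it satisfies {\rm(S)}.
Under the duality of Theorem \ref{main}{\rm(b)}, the CGWH spaces correspond
to the KCAs with {\rm(G)} and {\rm(S)}, and the Hausdorff spaces to the KCAs
with {\rm(H)} and {\rm(S)}.
\end{pro}

We now state the sense in which the Main Theorem is final. Suppose that de
Vries duality is extended to a category containing an object $Y$, in such a
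way that $Y$ is represented by a set $A$ with any structure whatever, and the
maps $K\to Y$, for $K$ compact Hausdorff, by functions $A\to RC(K)$. Suppose
also that composing such a function with the dual of a homeomorphism of $K$
is ordinary composition, as it is in \cite{dV}, \cite{D} and here. Then the
functor of maps into $Y$ has the following property.

\begin{defi}
A contravariant functor $T$ from compact Hausdorff spaces to sets has a {\em
de Vries coding} if there are a set $A$ and injections
$T(K)\to RC(K)^A$, $s\mapsto\p_s$, such that
$\p_{T(h)(s)}(a)=h\inv(\p_s(a))$ for all $s\in T(K)$, $a\in A$ and all
homeomorphisms $h:K\to K$.
\end{defi}

\begin{theorem}\label{range}
For a topological space $Y$, the functor $C(-,Y)$ of continuous maps into $Y$
has a de Vries coding iff $Y$ is $k$-Hausdorff. A condensed set has a de
Vries coding iff it is quasi-separated.
\end{theorem}

This does not conflict with \cite{BH}, where only proper maps are
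represented, or with \cite{MT,BR}, where $K$ is not represented by $RC(K)$.

\begin{pro}\label{norc}
There is a Lindel\"of \v Cech-complete space $Z$ with the following two
properties.

\noindent{\rm(a)} Every finitary relation on $RC(Z)$ which is invariant under
the homeomorphisms of $Z$ is invariant under all Boolean automorphisms of
$RC(Z)$.

\noindent{\rm(b)} Some Boolean automorphism of $RC(Z)$ is not of the form
$G\mapsto\cl(f\inv(\Int G))$ with $f:Z\to Z$ continuous.
\end{pro}

So, whatever finitary relations are canonically added to $RC(Z)$, the
resulting structure has an automorphism that comes from no continuous map.

\section{The Proof of the Main Theorem}

We first study the space of a KCA. Then we show that the morphisms are
exactly the functions $\p_f$, and that every object of $\KTop$ is the space
of a KCA. Propositions \ref{rc} and \ref{internal} are proved along the way.

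We use the notation of Definition \ref{space} and, for $V\sbe X$, we put
$$I(V)=\{c\in\IB\mid\la(c)\sbe V\}.$$

\begin{lm}\label{basic}
Let $(B,\rho,\IB)$ be a triple as in Definition \ref{kca} satisfying
{\rm(W1)} and {\rm(W2)}.

\noindent{\rm(a)} For bounded ultrafilters $u,v$, we have $\s_u=\s_v$ iff
$uRv$.

\noindent{\rm(b)} $\la(a\vee b)=\la(a)\cup\la(b)$, and $\la(a)=\ems$ iff
$a=0$. For $c\in\IB$, we have $\la(c)=p(\widehat c\,)$, and $c\rho a$ iff
$\la(c)\cap\la(a)\neq\ems$. In particular, $I_a=I(U(a))$.

\noindent{\rm(c)} $\K$ is a compactology, and every $\la(a)$ is $\K$-closed.

\noindent{\rm(d)} If $d\in\IB$ and $F_1,F_2$ are disjoint $\K$-closed sets,
then $d=d_1\vee d_2$ with $\la(d_i)\cap F_i=\ems$ for $i=1,2$.

\noindent{\rm(e)} If $K\in\K$ and $V\supseteq K$ is $\K$-open, then
$K\sbe\la(c)\sbe V$ for some $c\in\IB$. In particular, a $\K$-open set $V$ is
the union of the sets $\la(c)$, $c\in I(V)$.

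\noindent{\rm(f)} $I(V_1\cup V_2)=I(V_1)\vee I(V_2)$ for $\K$-open $V_1,V_2$.
\end{lm}

\begin{proof}
(a) If $\s_u=\s_v$, then $v\sbe\s_u$, that is, $uRv$. Let $uRv$ and suppose
that $a\in\s_v\stm\s_u$. Then $c(-\rho)a$ for some bounded $c\in u$. Take a
bounded $d\in v$ and write $d=d_1\vee d_2$ as in (W2). Now $d_1\in v$
contradicts $uRv$, and $d_2\in v$ contradicts $a\in\s_v$. So
$\s_v\sbe\s_u$, and equality follows by symmetry.

(b) Since the points of $X$ are grills, $\la$ preserves finite joins. If
$a\ne0$, then by (W1) there is a non-zero bounded $c\le a$, and
$\s_u\in\la(a)$ for any $u\ni c$. Let $c\in\IB$. Clearly
$p(\widehat c\,)\sbe\la(c)$. If $\s_u\in\la(c)$, then $uRv$ for some $v\ni c$
by Fact \ref{ult}, so $\s_u=p(v)$ by (a). The description of $c\rho a$ now
follows from Fact \ref{ult}.

(c) By (a), $\la(c)$ is the quotient of $\widehat c$ by a closed equivalence
relation, so it is compact Hausdorff. For $c\le d$ in $\IB$, the inclusion
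$\la(c)\to\la(d)$ is continuous, hence a closed embedding. Therefore $\K$ is
a compactology. The set $\widehat d\stm p\inv(\la(a))$ is the union of the
sets $\widehat b$ with $b\le d$ and $b(-\rho)a$, so it is open. Thus $\la(a)$
is $\K$-closed.

(d) The sets $\widehat d\cap p\inv(F_i)$ are disjoint closed subsets of a
Stone space. Choose $d_1\le d$ such that $\widehat{d_1}$ contains the second
and misses the first, and put $d_2=d\we d_1^*$.

(e) Choose $d\in\IB$ with $K\sbe\la(d)$, apply (d) to $F_1=X\stm V$ and
$F_2=K$, and put $c=d_1$.

(f) If $\la(d)\sbe V_1\cup V_2$, apply (d) to $F_i=\la(d)\stm V_i$. The other
inclusion is clear.
\end{proof}

We refer to an application of (d) as {\em splitting} $d$. We also use freely
that, by the infinite distributive law,
\begin{equation}\label{dist}
\bigvee(I\cap I')=\bigvee I\we\bigvee I'\quad\mbox{for ideals }I,I'.
\end{equation}

\begin{lm}\label{top}
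The space $(X,\tau,\K)$ of a KCA is an object of $\KTop$. A $\K$-open set $V$
belongs to $\tau$ iff $I(V)$ is a $\delta$-ideal. The map $V\mapsto I(V)$ is
an order isomorphism of $\tau$ onto the set of $\delta$-ideals.
\end{lm}

\begin{proof}
We have $U(a\we b)=U(a)\cap U(b)$ and $I_{a\we b}=I_a\cap I_b$. By
(\ref{dist}) and (W1), the open elements are closed under finite meets and
include $0$ and $1$. So the sets $U(a)$ with $a$ open form a base, and they
are $\K$-open by Lemma \ref{basic}(c). By Lemma \ref{basic}(e), for $\K$-open
sets we have $V\sbe V'$ iff $I(V)\sbe I(V')$.

Let $I$ be a $\delta$-ideal and $V=\bigcup\{\la(c)\mid c\in I\}$. Then $V$ is
the union of the sets $U(a)$ with $a$ open and $I_a\sbe I$, so $V\in\tau$. If
$d\in I(V)$, finitely many of these sets cover $\la(d)$, and $d\in I$ by
Lemma \ref{basic}(f). Thus $I=I(V)$.

It remains to show that $I(V)$ is a $\delta$-ideal for $V\in\tau$. By
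compactness and Lemma \ref{basic}(f), each $c\in I(V)$ lies in some
$I_{a_1}\vee\dots\vee I_{a_n}$ with all $a_i$ open and $I_{a_i}\sbe I(V)$. By
(W3), the join of two $\delta$-ideals is a $\delta$-ideal. Hence so is this
finite join, and the assertion follows.
\end{proof}

In the next three lemmas, $Y$ and $X$ are the spaces of the KCAs
$(A,\rho,\IA)$ and $(B,\eta,\IB)$, respectively.

\begin{lm}\label{phif}
Let $f:X\to Y$ be compactological. Then, for $c\in\IB$ and $a\in A$,
\begin{equation}\label{bar}
c\le\pb_f(a)\iff f(\la(c))\sbe\la(a),
\end{equation}
\begin{equation}\label{dee}
D_{\p_f}(a)=I(f\inv(U(a))).
\end{equation}
The function $\p_f$ satisfies {\rm(M1)--(M4)}, and it satisfies {\rm(M5)} iff
$f$ is continuous. The map $f\mapsto\p_f$ is injective.
\end{lm}

\begin{proof}
By definition, $\p_f(a)=\bigvee I(f\inv(U(a)))$. Put
$V=X\stm f\inv(\la(a))$, a $\K$-open set. Then $c\le\pb_f(a)$ iff $c\we e=0$
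for all $e\in I(V)$. This holds if $\la(c)\cap V=\ems$, because then
$\la(c\we e)=\ems$. If $x\in\la(c)\cap V$, split $c=c_1\vee c_2$ with
$\la(c_1)\sbe V$ and $x\notin\la(c_2)$. Then $c_1\in I(V)$ and
$c\we c_1\neq0$. This proves (\ref{bar}).

By (\ref{bar}), $c\in D_{\p_f}(a)$ iff $f(\la(c))\sbe\la(b)\sbe U(a)$ for
some $b\in\IA$. So (\ref{dee}) follows from Lemma \ref{basic}(e).

Now (M1) follows from (\ref{dist}), (M2) and (M3) from (\ref{bar}) and Lemma
\ref{basic}(b), and (M4) from (\ref{dee}). By (\ref{dee}) and Lemma
\ref{top}, (M5) says that the preimages of the basic open sets are open.

Finally, $\p_f$ determines $D_{\p_f}$, hence all the sets $f\inv(U(a))$, and
hence all the sets $f\inv(\la(b))$. The sets $\la(b)$ separate the points of
$Y$, so $\p_f$ determines $f$.
\end{proof}

\begin{lm}\label{fphi}
If $\p:A\to B$ satisfies {\rm(M1)--(M4)}, then $\p=\p_f$ for some
compactological map $f:X\to Y$.
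\end{lm}

\begin{proof}
By (M1), $\pb$ preserves binary joins. Also $\pb(0)=0$, since a non-zero
bounded $c\le\pb(0)$ would give $0\rho0$ by (M3). Hence, for each bounded
ultrafilter $u$ in $B$, the set $\Gamma_u=\{a\in A\mid\pb(a)\in u\}$ is a
grill. By (M2) it meets $\IA$, so it contains a bounded ultrafilter $v$.

Let $uRu'$, and let $v\sbe\Gamma_u$ and $v'\sbe\Gamma_{u'}$ be bounded
ultrafilters. For bounded $a\in v$ and $a'\in v'$ there are bounded $c\in u$
and $c'\in u'$ with $c\le\pb(a)$ and $c'\le\pb(a')$. Since $c\,\eta\,c'$,
(M3) gives $a\rho a'$. Thus $vRv'$. By Lemma \ref{basic}(a), the formula
$f(\s_u)=\s_v$ therefore defines a map $f:X\to Y$. As $v$ can be chosen to
contain any prescribed bounded element of $\Gamma_u$, we obtain
\begin{equation}\label{star}
f(\la(c))\sbe\la(a)\quad\mbox{whenever }a\in\IA,\ c\in\IB,\ c\le\pb(a).
\end{equation}

Let $c\in\IB$ and choose $d\in\IA$ with $c\le\pb(d)$. We show that
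$f\circ p:\widehat c\to\la(d)$ is continuous. Let $F$ be closed in $\la(d)$,
$u\in\widehat c$ and $f(\s_u)\notin F$. Split $d=d_1\vee d_2$ with
$\la(d_1)\cap F=\ems$ and $f(\s_u)\notin\la(d_2)$. By (\ref{star}),
$c\we\pb(d_2)\notin u$. Hence $e=c\we\pb(d_1)\in u$, and $f\circ p$ maps the
neighbourhood $\widehat e$ of $u$ into $\la(d_1)$, which misses $F$. Since
$\la(c)$ is a quotient of $\widehat c$, the map $f$ is compactological.

By (M4), it remains to prove that $D_\p(a)=I(f\inv(U(a)))$ for all $a\in A$.
The inclusion $\sbe$ follows from (\ref{star}). Let $c\in\IB$ and
$f(\la(c))\sbe U(a)$, and choose $d\in\IA$ with $c\le\pb(d)$. The set
$f(\la(c))$ belongs to the compactology of $Y$, so we can split
$d=d_1\vee d_2$ with $\la(d_1)\cap\la(a^*)=\ems$ and
$\la(d_2)\cap f(\la(c))=\ems$. By (\ref{star}), $\la(c\we\pb(d_2))=\ems$.
Hence $c\le\pb(d_1)$, where $d_1\in I_a$. So $c\in D_\p(a)$.
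\end{proof}

\begin{lm}\label{comp}
If $Z$ is the space of a third KCA and $g:Z\to X$, $f:X\to Y$ are
compactological, then $\p_g\diamond\p_f=\p_{f\circ g}$.
\end{lm}

\begin{proof}
By (W1), every element is the join of the bounded elements below it. So, by
(\ref{bar}) and (\ref{dee}), $(\p_g\diamond\p_f)(a)$ is the join of the
bounded $e$ such that $g(\la(e))\sbe\la(c)\sbe f\inv(U(a))$ for some
$c\in\IB$. By Lemma \ref{basic}(e), these are exactly the bounded $e$ with
$f(g(\la(e)))\sbe U(a)$.
\end{proof}

The next lemma allows us to recognize the space of an algebra.

\begin{lm}\label{recog}
Let $(X,\K)$ be a compactological space, $B$ a complete Boolean algebra and
$\IB$ an ideal with $\bigvee\IB=1$. Let $\ell$ be a map from $B$ to the
$\K$-closed sets such that:

\noindent{\rm(i)} $\ell(a\vee b)=\ell(a)\cup\ell(b)$, and $\ell(a)=\ems$ iff
$a=0$;

\noindent{\rm(ii)} $\{\ell(c)\mid c\in\IB\}$ is a cofinal subfamily of $\K$;

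\noindent{\rm(iii)} if $d\in\IB$ and $F_1,F_2$ are disjoint $\K$-closed sets,
then $d=d_1\vee d_2$ with $\ell(d_i)\cap F_i=\ems$.

\noindent Put $a\rho b$ iff $\ell(a)\cap\ell(b)\ne\ems$. Then $\rho$ is a
contact relation, $(B,\rho,\IB)$ satisfies {\rm(W1)} and {\rm(W2)}, and
$x\mapsto\{a\mid x\in\ell(a)\}$ is an isomorphism of $(X,\K)$ onto the
compactological space of $(B,\rho,\IB)$ which carries $\ell(a)$ onto
$\la(a)$.
\end{lm}

\begin{proof}
By (i), $\rho$ is a contact relation, and (iii) gives (W2). For a bounded
ultrafilter $u$, the sets $\ell(c)$, $c\in u\cap\IB$, have non-empty
intersection by compactness. Applying (iii) to two singletons, we see that
this intersection is a single point $x_u$. By compactness again,
$\s_u=\{a\mid x_u\in\ell(a)\}$. If $d\in\IB$ and $x\in\ell(d)$, then the
grill $\{a\mid x\in\ell(a)\}$ contains an ultrafilter $u\ni d$, and $x=x_u$.
If moreover $y\neq x$, then (iii) with $F_1=\{y\}$, $F_2=\{x\}$ gives
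$x\in\ell(d_1)$ and $y\notin\ell(d_1)$. So our map is a bijection, and it
carries $\ell(a)$ onto $\la(a)$.

The surjection $\widehat d\to\ell(d)$, $u\mapsto x_u$, is continuous. Indeed,
if $F$ is closed in $\ell(d)$ and $x_u\notin F$, then (iii) with $F_1=F$,
$F_2=\{x_u\}$ gives a neighbourhood $\widehat{d_1}$ of $u$ whose image misses
$F$. Hence this surjection is a quotient map, and $\ell(d)\to\la(d)$ is a
homeomorphism. Now (ii) shows that the compactologies correspond.
\end{proof}

\begin{pro}\label{ess}
Every object $(X,\tau,\K)$ of $\KTop$ is isomorphic to the space of a KCA.
\end{pro}

\begin{proof}
Let $J=\{(K,n,x)\mid K\in\K,\ n\in\mathbb N,\ x\in K\}$ and let $\pi:J\to X$
be the last projection. Put $B=P(J)$, and let $\IB$ consist of the sets in
which only finitely many pairs $(K,n)$ occur. For $c\in\IB$, the set $\pi(c)$
lies in a member of $\K$. Let $m(c)$ be its closure in that member; it does
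not depend on the member chosen. For $a\in B$ and $c\in\IB$ put
$$\ell_c(a)=m(a\cap c)\cup\cl_\tau(\pi(a\stm c)),\qquad
\ell(a)=\bigcap_{c\in\IB}\ell_c(a).$$
These sets are $\K$-closed and contain $\pi(a)$. Since
$m(e)\sbe\cl_\tau(\pi(e))$ for $e\in\IB$, the set $\ell_c(a)$ decreases as
$c$ increases. Each $\ell_c$ preserves finite unions and $\IB$ is directed,
so $\ell$ preserves finite unions. For bounded $a$ we get $\ell(a)=m(a)$ by
taking $c\supseteq a$. Thus conditions (i) and (ii) of Lemma \ref{recog}
hold. For (iii), use the normality of $K=m(d)$ to find a set $O$ open in $K$
with $F_2\cap K\sbe O$ and $F_1\cap\cl_K(O)=\ems$, and put
$d_1=d\cap\pi\inv(O)$, $d_2=d\stm d_1$. So Lemma \ref{recog} applies, and we
identify $\ell$ with $\la$.

Let $M\sbe X$. No bounded set contains all the triples $(\{x\},n,x)$,
$n\in\mathbb N$. Hence $\pi(\pi\inv(M)\stm c)=M$ for all $c\in\IB$, and so
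\begin{equation}\label{clos}
\ell(\pi\inv(M))=\cl_\tau(M).
\end{equation}
For $j\in J$ we have $\{j\}\in I_a$ iff $\pi(j)\notin\ell(a^*)$. Therefore
$a$ is open iff $a^*=\pi\inv(\ell(a^*))$. In this case (\ref{clos}) shows
that $\ell(a^*)$ is $\tau$-closed. Conversely, if $V\in\tau$ and
$a=\pi\inv(V)$, then $\ell(a^*)=X\stm V$ by (\ref{clos}). So the open
elements are exactly the sets $\pi\inv(V)$ with $V\in\tau$, and
$U(\pi\inv(V))=V$. If $a_1,a_2$ are open, then $a_1\cup a_2$ is open, and
$I_{a_1}\vee I_{a_2}=I_{a_1\cup a_2}$ by Lemma \ref{basic}(f). Thus (W3)
holds, and the topology of the space of $(B,\rho,\IB)$ is $\tau$.
\end{proof}

\begin{lm}\label{rcspace}
Let $X$ be as in Proposition \ref{rc}. Then $\Psi^t(X)$ is a KCA. Its space
is $X$ with its topology and the compactology of all compact subspaces; here
$\la(F)=F$ and $U(F)=\Int F$. Moreover, $\bigvee I(V)=\cl V$ for every open
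$V\sbe X$.
\end{lm}

\begin{proof}
Since $CR(X)$ covers $X$, its join is $1$. Conditions (i) and (ii) of Lemma
\ref{recog} hold for $\ell(F)=F$. In (iii), the sets $F_i\cap d$ are disjoint
and compact. Choose $b\in RC(X)$ which misses $F_1\cap d$ and contains
$F_2\cap d$ in its interior, and put $d_1=d\we b$, $d_2=d\we b^*$. So Lemma
\ref{recog} applies.

Every non-empty open set contains a non-zero $G\in RC(X)$, and hence a
non-zero $G\we H$ with $H\in CR(X)$. It follows that $\bigvee I(V)=\cl V$ for
open $V$. Taking $V=\Int F$, we see that every $F\in RC(X)$ is an open
element. By regularity, the sets $\Int F$ form a base of $X$.

To check (W3), let $c_i\in I_{a_i}$, $i=1,2$. By regularity and compactness
there are $b_i\in RC(X)$ with $c_i\ll b_i\ll a_i$. Then
$c_1\vee c_2\in I_{b_1\vee b_2}$, and each $c\in I_{b_1\vee b_2}$ equals
$(c\we b_1)\vee(c\we b_2)\in I_{a_1}\vee I_{a_2}$.
\end{proof}

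\begin{proof}[Proof of Theorem \ref{main} and Proposition \ref{rc}]
By Lemmas \ref{phif} and \ref{fphi}, $f\mapsto\p_f$ is a bijection from the
compactological maps onto the functions satisfying (M1)--(M4), and the
continuous maps among them correspond to the functions satisfying (M5). By
Lemma \ref{comp}, this bijection turns composition into $\diamond$. Hence
$\DK$ and $\DK_0$ are categories, with identities $a\mapsto\bigvee I_a$, and
the contravariant functors described in (a) are full and faithful. They are
essentially surjective by Proposition \ref{ess}; for $\Cmp$, take as $\tau$
the family of all $\K$-open sets. This proves (a).

Let $K$ be compact Hausdorff. Lemma \ref{recog} applies to $\Psi^p(K)$, with
the compactology of finite sets and $\ell(M)=\cl M$. Here $I_M$ consists of
the finite subsets of $\Int M$. So the open elements are the open subsets of
$K$, and (W3) holds. Thus $\Psi^p(K)$ is a KCA whose space is $K$ with its
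topology and the compactology of finite sets. By Lemma \ref{rcspace},
$\varepsilon_K$ is the morphism $\p_f$ for the identity map $f$ from this
space to the space of $\Psi^t(K)$. Now consider a KCA with space
$(X,\tau,\K)$. By (a), its morphisms to $\Psi^p(K)$ correspond to all
continuous maps $K\to(X,\tau)$. Such a morphism factors through
$\varepsilon_K$ iff the map is a continuous map into a member of $\K$. So a
KCA is saturated iff its space is full, and (b) follows from (a) and Lemma
\ref{full}.

If $X$ and $Y$ are as in Proposition \ref{rc}, then the spaces of $\Psi^t(X)$
and $\Psi^t(Y)$ are full by Lemma \ref{rcspace}, and
$\p_f(G)=\cl(f\inv(\Int G))$ for each continuous $f:X\to Y$. With (a), this
proves Proposition \ref{rc}.

Locally compact Hausdorff spaces satisfy the hypothesis of Proposition
\ref{rc}, and a map between them is compactological iff it is continuous.
Hence, in both $\DK$ and $\DK_0$, the morphisms $\Psi^t(Y)\to\Psi^t(X)$ are
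exactly the functions $\Lambda^t(f)$, and
$\Lambda^t(g)\diamond\Lambda^t(f)=\Lambda^t(f\circ g)$. By Theorem
\ref{dimov}, the same is true in $\DLC$, and every CLCA is isomorphic as a
triple to some $\Psi^t(X)$. This proves (c).
\end{proof}

\begin{rem}
A duality in the opposite direction extending $\Lambda^t$ is obtained by
sending a $k$-Hausdorff space $X$ to $\Psi^t(X)$ if $X$ satisfies the
hypothesis of Proposition \ref{rc}, and to the algebra of Proposition
\ref{ess} otherwise. No choices are involved.
\end{rem}

\begin{proof}[Proof of Proposition \ref{internal}]
Let $(X,\tau,\K)$ be the space of a KCA. We claim that the round ideals are
exactly the ideals $I(V)$ with $V$ $\K$-open. If $V$ is $\K$-open,
$c\in I(V)$ and $d\in\IB$, split $d=d_1\vee d_2$ with $\la(d_1)\sbe V$ and
$\la(d_2)\cap\la(c)=\ems$; then $e=d_1$ shows that $I(V)$ is round.
Conversely, let $I$ be round, $V=\bigcup\{\la(c)\mid c\in I\}$ and
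$d\in\IB$. Each point of $V\cap\la(d)$ lies in a set
$\la(d)\stm\la(d\we e^*)$ with $e\in I$. This set is open in $\la(d)$ and is
contained in $\la(e)\sbe V$. So $V$ is $\K$-open. If $\la(d)\sbe V$, finitely
many such sets cover $\la(d)$, whence $d\we e_1^*\we\dots\we e_n^*=0$ and
$d\in I$. Thus $I=I(V)$, as claimed. By Lemma \ref{top}, condition (G) holds
iff $\tau$ consists of all $\K$-open sets. In this case $\tau$ is CGWH by
Theorem \ref{cond}.

Condition (H) holds iff $\tau$ is Hausdorff. Indeed, by Lemma \ref{basic}(e),
distinct points lie in disjoint sets $\la(c)$, $\la(d)$ with $c,d\in\IB$, and
(H) separates these by $U(a)$ and $U(b)$. Conversely, if $\tau$ is Hausdorff
and $c(-\rho)d$, then $\la(c)$ and $\la(d)$ have disjoint open neighbourhoods
$V,V'$. Lemma \ref{top} gives open $a,b$ with $c\in I_a\sbe I(V)$ and
$d\in I_b\sbe I(V')$, and $a\we b=0$ by (\ref{dist}).

So (G) or (H) implies that $\tau$ is weakly Hausdorff. The members of $\K$
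are then subspaces of $(X,\tau)$, and the space is full iff every closed
compact Hausdorff subspace lies in some $\la(d)$, $d\in\IB$. For $V\in\tau$,
the $\delta$-ideals containing $I(V)$ form a frame isomorphic to the topology
of the $T_1$-space $X\stm V$. This frame is compact and regular iff $X\stm V$
is compact Hausdorff. Also, $I_{d^*}\sbe I(V)$ iff $X\stm V\sbe\la(d)$. Hence
fullness is equivalent to (S). Finally, a full object has a CGWH topology iff
all its $\K$-open sets are open. The proposition follows.
\end{proof}

\section{The Limits of the Duality}

\begin{proof}[Proof of Theorem \ref{range}]
Let $Y$ be a $k$-Hausdorff space or a compactological space, and let
$(A,\rho,\IA)$ be a KCA dual to it. By Theorem \ref{main} and Lemma
\ref{rcspace}, a map $f$ from a compact Hausdorff space $K$ to $Y$ is
determined by the function $\p_f:A\to RC(K)$, and
$\p_f(a)=\cl(f\inv(U(a)))$. This is a de Vries coding. In view of Theorem
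\ref{cond}, both ``if'' parts follow.

Now let $T$ be $C(-,Y)$ or a condensed set, and suppose that $T$ has a de
Vries coding. In both cases $T$ turns finite sums into products. We first
show:

\smallskip\noindent
($*$) {\em If $s,t\in T(\beta J)$ have the same restriction to each point of
$J$, then $s=t$.}

\smallskip
Let $L=\beta J\times\{0,1\}$ and $r=(s,t)\in T(L)$. For $j\in J$, let $h_j$
be the homeomorphism of $L$ which exchanges the isolated points $(j,0)$ and
$(j,1)$ and fixes all other points. Write $L$ as the sum of these two points
and their complement. Since $s$ and $t$ agree at $j$, we get $T(h_j)(r)=r$.
Hence, for each $a\in A$, the set $\p_r(a)$ is invariant under every $h_j$.
Its trace on $J\times\{0,1\}$ is therefore of the form $M\times\{0,1\}$. A
regular closed subset of $L$ is the closure of this trace. So $\p_r(a)$ is
also invariant under the homeomorphism $h$ which exchanges the two copies of
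$\beta J$. Thus $\p_{T(h)(r)}=\p_r$, and injectivity gives $(t,s)=(s,t)$.
This proves ($*$).

Let $K$ be compact Hausdorff, $s,t\in T(K)$, and let $J$ be the set of points
of $K$ at which $s$ and $t$ agree. Let $q:\beta J\to K$ extend the inclusion.
By ($*$), $T(q)(s)=T(q)(t)$. Hence $q(\beta J)=J$, and so $J$ is closed in
$K$. For $T=C(-,Y)$ this says that $Y$ is $k$-Hausdorff. If $T$ is a
condensed set, then $s$ and $t$ have the same restriction to the closed
subspace $J$, because $q$ maps $\beta J$ onto it. So $J$ represents the
equalizer of $s$ and $t$. A fibre product $K\times_TK'$ is such an equalizer
on $K\times K'$. Therefore $T$ is quasi-separated.
\end{proof}

\begin{proof}[Proof of Proposition \ref{norc}]
Let $\IP$ be the space of irrationals and $B=RC(\IP)$. Let $Z$ be the
absolute of $\IP$, that is, the subspace of the Stone space of $B$ formed by
the ultrafilters $u$ with $\bigcap u\neq\ems$. We use the following standard
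facts (see \cite[Chapter 6]{PW}). For $u\in Z$ the set $\bigcap u$ is a
singleton, and the resulting map $Z\to\IP$ is a perfect surjection. The map
$F\mapsto Z_F=\widehat F\cap Z$ is a Boolean isomorphism of $B$ onto $RC(Z)$.
The clopen set $Z_F$ is the absolute of $F$. As a perfect preimage of $\IP$,
the space $Z$ is Lindel\"of and \v Cech-complete.

(a) A non-empty $F\in B$ is a zero-dimensional Polish space whose compact
subsets have empty interior. By the Alexandrov--Urysohn theorem
\cite[Theorem 7.7]{Ke}, it is homeomorphic to $\IP$. Hence all non-empty sets
$Z_F$ are homeomorphic. Let $\theta$ be an automorphism of $B$, and let
$F_1,\dots,F_n$ be the atoms of a finite subalgebra. Homeomorphisms
$Z_{F_i}\to Z_{\theta(F_i)}$ combine to a homeomorphism of $Z$ which acts on
this subalgebra as $\theta$ does. Every finite tuple lies in a finite
subalgebra, so (a) follows.

(b) Fix $x\in\IP$. By the same theorem there is an embedding $j:\IP\to\IP$
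with image $\IP\stm\{x\}$. This image is dense, so $F\mapsto j\inv(F)$ is an
automorphism of $B$. Let $\theta$ be its inverse, and suppose that $\theta$
is induced by a continuous map $f:Z\to Z$. As the sets $Z_F$ are clopen, this
means that $Z_{\theta(F)}=f\inv(Z_F)$ for all $F\in B$. Take $u\in Z$ with
$\bigcap u=\{x\}$. Then
$$f(u)=\{F\mid\theta(F)\in u\}=\{j\inv(G)\mid G\in u\}.$$
The intersection of this family is $j\inv(\{x\})=\ems$, which contradicts
$f(u)\in Z$.
\end{proof}

\end{document}
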